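\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\W}{\mathbf W}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AFS}{AFS}

\newtheorem{dummy}{Dummy}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{thm}[dummy]{Theorem}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{cor}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}

\begin{document}

\title[Lie algebras of maximal class and pro-$p$ groups]
{Graded Lie algebras of maximal class associated with pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the field of $p$ elements there are uncountably many infinite-dimensional
graded Lie algebras of maximal class generated in degree one.
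Most of them are insoluble, in contrast with the coclass theorems for groups.
We prove that they come from groups nevertheless.
With at most countably many exceptions, each of them is the Lie algebra associated
with the dimension series of a torsion-free pro-$p$ group,
and its universal enveloping algebra is the graded group algebra of that group.
For $p=2$ we obtain infinitely many of the remaining algebras from linear groups.
We also construct an insoluble just infinite pro-$2$ group of finite width
whose lower average width is one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By an {\em algebra of type $1$} we mean a graded Lie algebra
$L=\bigoplus_{i\ge1}L_i$, generated by $L_1$,
with $\dim L_1=2$ and $\dim L_i=1$ for every $i>1$.
These are the infinite-dimensional graded Lie algebras of maximal class
generated in degree one.
Our ground field will be $\F_p$.

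Such algebras were introduced as a test case for a Lie-theoretic version of coclass theory.
By the coclass theorems of Leedham-Green~\cite{LG} and Shalev~\cite{Sha:coclass},
every pro-$p$ group of finite coclass is soluble.
Shalev and Zelmanov~\cite{SZ} proved an analogue for graded Lie algebras of characteristic zero
generated in degree one,
but in characteristic $p$ Shalev~\cite{Sha:max} found insoluble algebras of type~$1$.
Caranti, Mattarei and Newman~\cite{CMN} then produced uncountably many
by iterating a procedure called {\em inflation}.
The classification was completed by Caranti and Newman~\cite{CN} for odd $p$,
and by Jurman~\cite{Ju} for $p=2$.
It is a main ingredient in the study of algebras of type $n$,
which have generators of degrees $1$ and $n$;
see~\cite{CVL00,CVL03,IMS,MU}.

This development has moved the subject away from the groups which motivated it.
The lower central series of an infinite pro-$p$ group of maximal class
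yields only the metabelian algebra of type $1$,
and so it is natural to ask whether the others have anything to do with groups.
We show that almost all of them do.

The construction to use is the standard one which attaches a Lie algebra over $\F_p$
to an arbitrary pro-$p$ group $G$.
Let $D_n(G)$ be the dimension series, or Zassenhaus series, of $G$.
We write $L(G)$ for the Lie subalgebra of $\bigoplus_{n\ge1} D_n(G)/D_{n+1}(G)$
generated by the component of degree one, and call it {\em the Lie algebra of $G$}.
The graded algebra $\gr\F_p[[G]]$ associated with the powers of the augmentation ideal
is always a quotient of the universal enveloping algebra $U(L(G))$.
Our main result is the following.

\begin{thm}\label{thm:main}
Let $L$ be an algebra of type $1$ over $\F_p$
which is the limit of an infinite sequence of inflations.
Then there is a torsion-free pro-$p$ group $G$ on two generators such that
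\[
L(G)\cong L\qquad\text{and}\qquad \gr\F_p[[G]]\cong U(L).
\]
The group $G$ is an inverse limit of virtually abelian groups.
\end{thm}

According to the classification, the hypothesis of Theorem~\ref{thm:main}
leaves out only countably many algebras. Hence we have the following consequence.

\begin{cor}\label{cor:main}
Let $p$ be any prime.
\begin{itemize}
\item[(a)] All but countably many of the $2^{\aleph_0}$ algebras of type $1$ over $\F_p$
are Lie algebras of pro-$p$ groups.
\item[(b)] There are $2^{\aleph_0}$ non-isomorphic insoluble pro-$p$ groups
whose Lie algebra has maximal class.
\item[(c)] There is no bound on the derived length of a finite $p$-group
whose Lie algebra has maximal class.
\end{itemize}
\end{cor}

Thus, the failure of the coclass conjectures for modular Lie algebras
persists among the Lie algebras of groups.
There is no conflict with the coclass theorems, because
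the groups of Theorem~\ref{thm:main} have infinite abelianization.

The algebras left out of Theorem~\ref{thm:main} include Shalev's original examples,
now called {\em Albert--Frank--Shalev algebras} and denoted by $\AFS(a,b,n,p)$,
together with their finite inflations.
For $p=2$ we realize an infinite family of those in a quite different way.

\begin{thm}\label{thm:linear}
Let $q=2^k$ with $k\ge3$.
The group $\PGL_q\bigl(\F_2((t))\bigr)$ has a pro-$2$ subgroup $G$ on two generators
such that $L(G)$ is an algebra of type $1$ with constituent lengths
$q,\,q-2,\,q,\,q-2,\ldots$\,.
This is the inflation of the insoluble algebra $\AFS(k-2,k-1,k,2)$
with respect to its first two-step centralizer.
\end{thm}

A variant of the construction behind Theorem~\ref{thm:main}
gives information on the lower central series itself.
A pro-$p$ group $G$ has {\em finite width} if the indices $|\gamma_n(G):\gamma_{n+1}(G)|$ are bounded,
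and its {\em lower average width} is $\liminf_n n^{-1}\log_p|G:\gamma_n(G)|$;
see~\cite{KLP} for this circle of ideas.
Infinite groups of finite coclass have lower average width one.
Shalev~\cite{Sha:growth} proved that $G$ is virtually abelian as soon as
$\log_p|G:\gamma_n(G)|<n+\lfloor\log_p(n/2)\rfloor$ for some $n$.
Our last result shows that, for $p=2$, the logarithm cannot be replaced
by any function which grows faster,
even for just infinite groups of finite width.

\begin{thm}\label{thm:width}
Let $\varphi(n)$ be any function tending to infinity.
There is an insoluble just infinite pro-$2$ group $G$ of finite width such that
\[
\log_2|G:\gamma_n(G)|\le n+\varphi(n)\log_2n
\]
for infinitely many $n$.
In particular, a just infinite group of finite width and lower average width one
need not have finite coclass.
\end{thm}

The closest earlier work concerns the Grigorchuk groups, and so the prime $2$.
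Bartholdi and Grigorchuk~\cite{BG} computed the Lie algebras of the first Grigorchuk group
by means of uniserial modules.
Bartholdi~\cite[Proposition~4.13]{Bar} later showed that certain self-similar Lie algebras
modelled on such groups have maximal class, and observed that they are iterated inflations.
We borrow from~\cite{BG}, and from the theory of uniserial space groups in~\cite{LGM},
the use of uniserial modules induced in wreath products.
The recursion which we use to inflate a group has the same shape as
the one defining the Basilica group~\cite{GZ}.

Our results stop short of a complete determination of the algebras of type $1$
which come from groups.
In particular, we do not know whether any Albert--Frank--Shalev algebra does so for odd $p$.
Nor do we know whether Theorem~\ref{thm:width} holds for odd $p$,
or with a limit in place of the lower limit.

The paper is organized as follows.
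Section~\ref{sec:inflation} collects what we need on algebras of type $1$,
and Section~\ref{sec:groups} contains two general lemmas on groups.
In Section~\ref{sec:construction} we define inflation for pro-$p$ groups
and construct the groups of Theorem~\ref{thm:main}.
We determine their Lie algebras in Section~\ref{sec:main_proof}.
Theorems~\ref{thm:linear} and~\ref{thm:width} are proved
in Sections~\ref{sec:linear} and~\ref{sec:width},
which can be read independently of each other.

\section{Algebras of type $1$ and their inflations}\label{sec:inflation}

We refer to~\cite{CMN}, and to the summary in~\cite[Sections~3 and~4]{CN},
for the facts quoted in this section.
Commutators are left-normed, and $[u,x^i]$ denotes the Lie product of $u$
with $i$ copies of $x$.

Let $L$ be an algebra of type $1$, and identify $L_1$ with $\F_p^2$.
For $n\ge2$ the {\em two-step centralizer}
\[
C_n=\{x\in L_1:[L_n,x]=0\}
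\]
is a line in $L_1$.
The sequence $(C_n)_{n\ge2}$ determines $L$ up to isomorphism~\cite[Theorem~3.2]{CMN}.
If $n_1<n_2<\cdots$ are the indices with $C_n\ne C_2$, then
$n_1,\,n_2-n_1,\,n_3-n_2,\ldots$ are the {\em constituent lengths} of $L$.
They determine $L$ when only two distinct lines occur in the sequence.

Given a line $W$ in $\F_p^2$, the {\em inflation} of $L$ with respect to $W$
is the algebra of type $1$ whose two-step centralizers $C_n^\uparrow$ are given by
\begin{equation}\label{eq:inflation}
\begin{aligned}
C^\uparrow_n&=W&&\text{if $p\nmid n$ or $n=p$,}\\
C^\uparrow_{pn}&=C_n&&\text{if $n\ge2$.}
\end{aligned}
\end{equation}
For $W=C_2$ this multiplies all constituent lengths by $p$.

Now let $\W=(W_1,W_2,\ldots)$ be an infinite sequence of lines, and write
$\W'=(W_2,W_3,\ldots)$.
The limit $L(\W)$ of the corresponding sequence of inflations
does not depend on the algebra one starts from.
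The algebras $L(\W)$ are characterized by the fact that
$L(\W)$ is the inflation of $L(\W')$ with respect to $W_1$, for every $\W$.
Indeed, Equation~\eqref{eq:inflation} then determines each $C_n$ recursively.
These are the algebras in Theorem~\ref{thm:main}.
They fall into $2^{\aleph_0}$ isomorphism classes,
whereas only countably many algebras of type $1$ over $\F_p$ are soluble~\cite{CMN}.

The classification theorems of~\cite{CN,Ju} state that every algebra of type $1$
is either some $L(\W)$, or is obtained by finitely many inflations
from a member of an explicit countable list.
The list includes the insoluble algebras $\AFS(a,b,n,p)$, for $0<a<b\le n$.
We will only need the case $\AFS(k-2,k-1,k,2)$,
which has two distinct two-step centralizers and constituent lengths
\begin{equation}\label{eq:AFS}
2^{k-1},\ 2^{k-1}-1,\ 2^{k-1},\ 2^{k-1}-1,\ \ldots\,.
\end{equation}

\section{Dimension series and uniserial modules}\label{sec:groups}

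Subgroups of pro-$p$ groups are understood to be closed,
and generation is meant topologically.
We write $H^\Omega$ or $H^{\times m}$ for direct powers of $H$.

Let $G$ be a finitely generated pro-$p$ group.
Its dimension series $D_n=D_n(G)$ is the fastest descending series with
$D_1=G$, $[D_m,D_n]\le D_{m+n}$, and $g^p\in D_{pn}$ for $g\in D_n$.
The sum $\bigoplus D_n/D_{n+1}$ is a restricted Lie algebra generated in degree one,
and its restricted enveloping algebra is $\gr\F_p[[G]]$
(Jennings and Quillen; see~\cite{Qui} and~\cite[Chapters~11 and~12]{DDMS}).
Hence there is an epimorphism $U(L(G))\to\gr\F_p[[G]]$, and
\[
L(G)_n=\gamma_n(G)D_{n+1}/D_{n+1}.
\]
An epimorphism of groups maps each $D_n$ onto the corresponding term of the image.
By a theorem of Lazard~\cite[Appendix~A.3]{Laz},
$L(G)$ is finite-dimensional only if $G$ is $p$-adic analytic, and so of finite rank.

The following lemma will turn upper bounds for $L(G)$ into equalities.

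\begin{lemma}\label{lemma:growth}
Suppose that $G$ has an open normal subgroup $A\cong\Z_p^d$, and that $\dim L(G)\le d$.
Then $\dim L(G)=d$, and $U(L(G))\to\gr\F_p[[G]]$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Lambda=\F_p[[G]]$, with augmentation ideal $I$,
and let $J$ be the augmentation ideal of the power series ring $\F_p[[A]]$.
As $G/A$ is a finite $p$-group, we have $I^c\subseteq J\Lambda=\Lambda J$ for some $c$.
Hence $I^{cn}\subseteq J^n\Lambda$, and $\dim\Lambda/I^{cn}\ge\binom{n+d-1}{d}$.

Let $e=\dim L(G)$. By the Poincar\'e--Birkhoff--Witt theorem, $U=U(L(G))$ is a domain
whose component of degree $n$ has dimension $O(n^{e-1})$.
Thus $\dim\Lambda/I^n=O(n^e)$, and so $e=d$.
If the kernel contained a homogeneous element $u\neq0$, then the components of $U/uU$
up to degree $n$ would have total dimension $O(n^{d-1})$, a contradiction.
\end{proof}

Let $M$ be an abelian pro-$p$ group on which a pro-$p$ group $H$ acts,
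and set $M_0=M$ and $M_{i+1}=[M_i,H]$.
We call $M$ {\em uniserial} if $|M_i:M_{i+1}|=p$ whenever $M_i\ne0$.
By Nakayama's lemma, the $M_i$ are then the only nonzero submodules.
In particular, a section of $M$ on which $H$ acts trivially has order at most $p$.
Note that the derived subgroup $H'$ acts trivially on each $M_i/M_{i+2}$.

Now let $\Omega$ be a finite set.
We write the elements of the wreath product $H\wr\Sym(\Omega)$ as
$g=(g_\alpha)_{\alpha\in\Omega}\,\pi$, and call the $g_\alpha$ the {\em sections} of $g$.
We will use the two homomorphisms
\[
\tau(g)=\prod_{\alpha\in\Omega}g_\alpha H'\in H^{\ab},
\qquad
\Delta(h)=(h,\ldots,h)\in H^\Omega.
\]
Both are compatible with iterating the wreath product.

\begin{lemma}\label{lemma:uniserial}
Let $\Gamma\le H\wr\Sym(\Omega)$ be a pro-$p$ group containing an element
which acts on $\Omega$ as a cycle of length $m=|\Omega|$.
Let $M$ be a uniserial $H$-module, and assume that $\tau(\Gamma)$ acts nontrivially on
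$M_i/M_{i+2}$ whenever $M_{i+1}\ne0$.
Then $N=M^\Omega$ is a uniserial $\Gamma$-module, and $N_{im}=M_i^\Omega$ for all $i$.
The subgroup $\Gamma\cap H^\Omega$ acts trivially on $N_n/N_{n+2}$ unless $m$ divides $n+1$.
\end{lemma}

\begin{proof}
If $M_i\neq0$, then $(M_i/M_{i+1})^\Omega$ is the permutation module $\F_p^\Omega$.
The $m$-cycle acts on it with a single Jordan block, so it is uniserial for $\Gamma$.
Its minimal submodule consists of the constant vectors,
and its maximal submodule of the vectors with sum zero.

Suppose $M_{i+1}\neq0$ and let $u\in M_i\setminus M_{i+1}$.
For $g\in\Gamma$ the coordinates of $[(u,\ldots,u),g]$ are the elements $[u,g_\alpha]$
in some order. Their sum is congruent to $[u,\tau(g)]$ modulo $M_{i+2}$,
and this is nonzero for some $g$.
For that $g$ the commutator generates $(M_{i+1}/M_{i+2})^\Omega$.
Hence $N$ is uniserial, with $N_{im}=M_i^\Omega$.
If $m\nmid n+1$, then $N_n/N_{n+2}$ is a section of some $(M_i/M_{i+1})^\Omega$,
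and the last assertion follows.
\end{proof}

\section{Inflation of pro-$p$ groups}\label{sec:construction}

Let $F$ be the free pro-$p$ group of rank two, and identify $F/D_2(F)$ with $\F_p^2$.
A {\em marked group} is a quotient $H=F/R$ with $R\le F'$.
Thus $H^{\ab}=F^{\ab}\cong\Z_p^2$ and $L(H)_1=\F_p^2$.
For each line $W$ in $\F_p^2$ fix free generators $x_W,y_W$ of $F$
such that the image of $y_W$ spans $W$.

\begin{definition}\label{def:inflation}
Let $H$ be a marked group, and let $x,y\in H$ be the images of $x_W,y_W$.
Let $\sigma$ be a cycle of length $p$.
The {\em inflation} $H^W$ is the subgroup of $H\wr\langle\sigma\rangle$ generated by
\[
X=(x,1,\ldots,1)\sigma\qquad\text{and}\qquad Y=(y,1,\ldots,1).
\]
\end{definition}

We view $H^W$ as a quotient of $F$ by mapping $x_W$ to $X$ and $y_W$ to $Y$.
Because $\tau(X)=xH'$ and $\tau(Y)=yH'$, the group $H^W$ is again marked,
and $\tau$ induces the identity on $F^{\ab}$.

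\begin{lemma}\label{lemma:diagonal}
Let $H$ be a marked group.
\begin{itemize}
\item[(a)] We have $\Delta(y^\beta x)=(Y^\beta X)^p$ for all integers $\beta$,
and $\Delta(D_n(H))\le D_{pn}(H^W)$ for all $n$.
\item[(b)] If $V\le H'$ is normal in $H$, then the natural epimorphism
$H^W\to(H/V)^W$ has kernel $V^{\times p}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first equation is immediate from $Y^\beta X=(y^\beta x,1,\ldots,1)\sigma$.
Since $x$ and $yx$ generate $H$, it gives $\Delta(H)\le D_p(H^W)$.
The series $\Delta^{-1}(D_{pn}(H^W))$ of $H$ then has the defining properties
of the dimension series, and so contains it term by term. This proves~(a).

Conjugating $Y$ by $\Delta(H)$ we see that $H^W$ contains
the normal closure of $y$ in $H$, placed in the first coordinate.
That normal closure contains $H'$.
Conjugating by powers of $X$ we find $(H')^{\times p}\le H^W$, and~(b) follows.
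\end{proof}

Given a sequence of lines $\W$, define marked groups by
\[
G_0(\W)=F/F',\qquad G_j(\W)=G_{j-1}(\W')^{W_1}\quad\text{for $j\ge1$.}
\]
Inflating the epimorphism of a marked group onto $F/F'$ repeatedly,
we obtain epimorphisms $G_j(\W)\to G_{j-1}(\W)$.
Let $V_j(\W)$ be their kernels, and set
\[
G(\W)=\varprojlim G_j(\W).
\]
Then $G(\W)=G(\W')^{W_1}$.
We will omit $\W$ from the notation when no confusion can arise.
The next lemma shows that each new layer $V_j$ is a uniserial lattice,
and that it begins deep in the dimension series.

\begin{lemma}\label{lemma:layers}
Let $j\ge1$ and $m=p^{j-1}$.
Then $V_j$ is a uniserial $G_j$-module, free of rank $(p-1)m$ over $\Z_p$,
and $V_j\le D_{m+1}(G_j)$.
The group $G_j$ is torsion-free, and has an open normal subgroup isomorphic to $\Z_p^{pm+1}$.
\end{lemma}

\begin{proof}
The normal closure of $Y$ in $G_1$ is a free $\Z_p[\sigma]$-module of rank one,
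on which $X$ acts as $\sigma$ and $Y$ acts trivially.
Hence $V_1=G_1'$ is isomorphic to the ideal $(\sigma-1)\Z_p[\sigma]$,
that is, to $\Z_p[\zeta]$ for a primitive $p$th root of unity $\zeta$.
This is uniserial of rank $p-1$.
For $j>1$, Lemma~\ref{lemma:diagonal}(b) gives $V_j(\W)=V_{j-1}(\W')^{\times p}$,
which is uniserial by induction and Lemma~\ref{lemma:uniserial}.

It follows that $G_j$ has a normal series whose factors $G_0,V_1,\ldots,V_j$
are free $\Z_p$-modules, of total rank $p^j+1$. In particular it is torsion-free.
Being a subgroup of a wreath product of $\Z_p^2$ with a finite group, it is virtually abelian.

It remains to prove $V_j\le D_{m+1}(G_j)$.
Let $H=(F/F')^{W_j}$.
By construction $G_j\le H\wr\Sym(\Omega)$ with $|\Omega|=m$, and $V_j=(H')^\Omega$.
Repeated application of Lemma~\ref{lemma:diagonal}(a) gives $\Delta(H)\le D_m(G_j)$.
For $h\in H$ and $g\in G_j$ the commutator $[\Delta(h),g]$
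has sections $[h,g_\alpha]$, in some order, and acts trivially on $\Omega$.
Hence it belongs to $V_j\cap D_{m+1}(G_j)$.

Multiplication of the coordinates defines a $G_j$-invariant homomorphism
$V_j\to H'/\gamma_3(H)$, which maps $[\Delta(h),g]$ to the class of $[h,\tau(g)]$.
Because $\tau(G_j)=H^{\ab}$, we can choose $h$ and $g$ so that this class is nontrivial.
Then $[\Delta(h),g]\notin[V_j,G_j]$.
By uniseriality this element generates $V_j$ as a module, and the conclusion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main_proof}

We will prove that $G(\W)$ has the required properties for $L=L(\W)$.
In Subsection~\ref{subsec:class} we show that its Lie algebra is of type $1$,
and in Subsection~\ref{subsec:centralizers} we compute the two-step centralizers.

\subsection{The Lie algebra has maximal class}\label{subsec:class}

\begin{prop}\label{prop:finite}
For $j\ge0$ the component $L(G_j)_n$ has dimension one if $2\le n\le p^j$,
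and is zero if $n>p^j$. Furthermore, $\gr\F_p[[G_j]]\cong U(L(G_j))$.

If $j\ge1$, $m=p^{j-1}$ and $V=V_j$, then for $0\le i<(p-1)m$
the inclusion of $[V,{}_iG_j]$ in $D_{m+1+i}(G_j)$ induces an isomorphism
\begin{equation}\label{eq:layer}
[V,{}_iG_j]/[V,{}_{i+1}G_j]\cong L(G_j)_{m+1+i}.
\end{equation}
\end{prop}

Here $[V,{}_iG_j]$ is the $i$th term of the series of submodules of $V$.

\begin{proof}
The case $j=0$ is clear. Let $j\ge1$ and argue by induction,
writing $D_n=D_n(G_j)$ and $L=L(G_j)$.
By Lemma~\ref{lemma:layers} we have $V\le D_{m+1}$,
and so $L\to L(G_{j-1})$ is an isomorphism in degrees up to $m$.

Let $n>m$. Because $L(G_{j-1})_n=0$, we have $\gamma_n(G_j)\le VD_{n+1}$.
Hence $L_n$ lies in the image of $(V\cap D_n)/(V\cap D_{n+1})$.
This is a section of a uniserial module with trivial action, whence $\dim L_n\le1$.
In particular, $L_{m+1}$ lies in the image of $V$.
Taking commutators with generators, we deduce that $L_{m+1+i}$
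lies in the image of $[V,{}_iG_j]\le D_{m+1+i}$ for every $i\ge0$.

Let $d=(p-1)m$ be the rank of $V$.
The submodule $[V,{}_dG_j]$ has index $p^d$, and so consists of the $p$th powers of elements of $V$.
It is therefore contained in $D_{pm+p}$.
Since $m+1+d=pm+1<pm+p$, we conclude that $L_{pm+1}=0$.

Thus $\dim L\le pm+1$.
Lemmas~\ref{lemma:growth} and~\ref{lemma:layers} show that equality holds,
and that $\gr\F_p[[G_j]]\cong U(L)$.
In particular $L_{m+1+i}\ne0$ for $0\le i<d$, which gives~\eqref{eq:layer}.
\end{proof}

Let $G=G(\W)$. By Lemma~\ref{lemma:layers} this group is torsion-free,
and the kernel of $G\to G_j$ lies in $D_{p^j+1}(G)$.
Hence $L(G)$ and $\gr\F_p[[G]]$ agree with the corresponding objects for $G_j$
in degrees up to $p^j$.
Proposition~\ref{prop:finite} now shows that $L(G)$ is an algebra of type $1$,
and that $\gr\F_p[[G]]\cong U(L(G))$.

\subsection{The two-step centralizers}\label{subsec:centralizers}

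Write $H=G(\W')$, so that $G=H^{W_1}$.
Let $C_n$ and $C_n'$ be the two-step centralizers of $L=L(G)$ and $L(H)$, respectively.
We use $x,y$ for the images of $x_{W_1},y_{W_1}$ in degree one of either algebra.
We must verify Equation~\eqref{eq:inflation}, and we take its three cases in turn.

Suppose first that $p\nmid n$, with $n\ge2$.
Then $n=m+1+i$, where $m=p^{j-1}$ for some $j\geq1$ and $0\le i\le(p-1)m-2$.
By~\eqref{eq:layer} it suffices to show that $Y$ acts trivially on
$[V_j,{}_iG_j]/[V_j,{}_{i+2}G_j]$.
If $j=1$, then $Y$ centralizes $V_1$.
If $j>1$, then $p\nmid i+1$, and we apply the last assertion of Lemma~\ref{lemma:uniserial}
to $V_j(\W)=V_{j-1}(\W')^{\times p}$.
Hence $C_n=W_1$.

It follows that $[y,x^{p-1}]$ spans $L_p$.
The corresponding commutator in $G$ is a product of powers of $Y,Y^X,\ldots,Y^{X^{p-1}}$.
These elements lie in distinct direct factors of $H^{\times p}$, and so commute with $Y$.
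Hence $C_p=W_1$ as well.

To find $C_{pn}$ we use the diagonal embedding.
By Lemma~\ref{lemma:diagonal}(a), it induces a Lie algebra homomorphism
$\theta$ from $L(H)$ to $\bigoplus D_n(G)/D_{n+1}(G)$,
which multiplies degrees by $p$ and satisfies
\[
\theta(x+\beta y)=(x+\beta y)^{[p]}\qquad\text{for $\beta\in\F_p$.}
\]
We claim that $\theta$ maps $L(H)_n$ onto $L_{pn}$ for all $n\ge2$. For $n=2$ we have
\[
\theta[y,x]=\bigl[(x+y)^{[p]},x^{[p]}\bigr]=-[x,y,(x+y)^{p-1},x^{p-1}],
\]
which is nonzero because $C_2=\cdots=C_{2p-1}=\F_py$.
Now suppose that $u$ spans $L(H)_n$ and that $\theta(u)$ spans $L_{pn}$. Then
\[
\theta[u,x+\beta y]=[\theta(u),(x+\beta y)^p].
\]
Because $C_{pn+1}=\cdots=C_{pn+p-1}=\F_py$,
the right-hand side vanishes precisely when $x+\beta y\in C_{pn}$.
That can happen for at most one $\beta$, and the claim follows for $n+1$.

In particular, $\theta$ is injective on $L(H)_{n+1}$.
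The same equation then shows that $x+\beta y\in C_n'$ if and only if $x+\beta y\in C_{pn}$.
Every line other than $W_1$ contains some $x+\beta y$, and hence $C_{pn}=C_n'$.

We have shown, for every $\W$, that $L(G(\W))$ is the inflation of $L(G(\W'))$
with respect to $W_1$. Therefore $L(G(\W))\cong L(\W)$,
and the proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Assertion~(a) follows from Theorem~\ref{thm:main} and the classification
recalled in Section~\ref{sec:inflation}.
The Lie algebra of a soluble group is soluble, and $2^{\aleph_0}$ of the isomorphism classes
of the algebras $L(\W)$ are insoluble. This gives~(b).
If $G$ is one of the resulting groups, then its finite quotients $G/D_{n+1}(G)$
have Lie algebras $L(G)/\bigoplus_{i>n}L(G)_i$ and unbounded derived length, which proves~(c).
\end{proof}

\section{Construction of the linear groups}\label{sec:linear}

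This section proves Theorem~\ref{thm:linear}.
We first filter a certain linear group in such a way that some factors have order $2$
and the others have order $4$.
We then show that the surplus in the latter is accounted for by squares,
and so does not contribute to the Lie algebra.

\subsection{The group and a filtration}

Let $q=2^k\ge8$, and let $O$ be the ring of functions $\Z/q\Z\to\F_2$.
Let $\sigma$ be the shift $(\sigma f)(i)=f(i+1)$, and put $\partial=\sigma-1$.
Denote by $\delta$ the characteristic function of $0$,
and by $\Sigma f$ the sum of the values of $f$.
Then $O$ is freely generated by $\delta$ over $\F_2[\partial]/(\partial^q)$.
The {\em degree} of $f\ne0$ is the largest $d$ with $\partial^df\ne0$.
We have $\deg(fg)\le\deg f+\deg g$, and $\deg f=q-1$ precisely when $\Sigma f=1$.
If $h$ is the largest power of $2$ dividing $i$,
then $\sigma^i-1$ equals $\partial^h$ times an invertible operator.

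Let $R$ be the ring of skew power series $\sum_{j\ge0}f_jT^j$ over $O$, with $Tf=\sigma(f)T$.
It acts faithfully on $\F_2((T))$, with $T$ acting by multiplication and $f$ by $T^i\mapsto f(-i)T^i$.
This action is linear over $\F_2((t))$, where $t=T^q$, and the space has dimension $q$.
The element $a=1+\delta T$ acts as a transvection.

Let $G$ be the subgroup of $\PGL_q\bigl(\F_2((t))\bigr)$ generated by the images of
$a$ and $T^{-1}$, and call the latter $z$.
Thus $z$ has order $q$, and conjugation by $z$ applies $\sigma$ to the coefficients of a series.
The conjugates of $a$ under $\langle z\rangle$ generate a subgroup $N$ of the pro-$2$ group $1+TR$.
Its elements have determinant $1$, so $N$ contains no scalar other than $1$,
and we may write $G=N\rtimes\langle z\rangle$.

Set $n_j=j(q-1)+1$. For $j\ge1$ define the {\em weight} of a nonzero term by
\[
\wt(fT^j)=n_j-\deg f,
\]
so that $n_{j-1}\le\wt(fT^j)\le n_j$.
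The weight of an element of $TR$ is the least weight of its terms.
Because $f\sigma^ig-g\sigma^jf$ has degree less than $\deg f+\deg g$, we have
\begin{gather*}
\wt(uv)\ge\wt u+\wt v-1,\qquad \wt(uv-vu)\ge\wt u+\wt v,\\
\wt(\partial u)\ge\wt u+1.
\end{gather*}
Hence the sets $U_n=\{1+u:\wt u\ge n\}$ are subgroups,
with $[U_m,U_n]\le U_{m+n}$ and $[U_n,z]\le U_{n+1}$.
In particular, $\gamma_n(G)\le N\cap U_n$ for $n\ge2$.
For such $n$ the group $U_n/U_{n+1}$ has order $2$ unless $n=n_j$ for some $j$.
In that case it has order $4$, and is generated by the classes of $1+T^j$ and $1+\delta T^{j+1}$.

We record two formulas for commutators.
If $g=1+u\in U_n$, then $[g,z]=1+g^{-1}\partial u$, and so
\begin{equation}\label{eq:comm_z}
[g,z]\equiv1+\partial u\pmod{U_{n+2}}.
\end{equation}
(For $n=1$ use $u\,\partial u\in T^2R$.)
If $g\equiv1+fT^j$ modulo $T^{j+1}R$, then
\begin{equation}\label{eq:comm_a}
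[g,a]\equiv1+(f\sigma^j\delta-\delta\sigma f)T^{j+1}\pmod{T^{j+2}R}.
\end{equation}
The values of the coefficient in~\eqref{eq:comm_a} have sum $f(-j)-f(1)$.

\subsection{Commutators and squares}

Call an integer $n$ {\em special} if $n=n_j$ with $j$ odd, or $n=n_j-1$ with $j>0$ even.
Define $e_n\in\gamma_n(G)$ by $e_1=a$ and
\[
e_{n+1}=[e_n,a]\ \text{ if $n$ is special,}\qquad e_{n+1}=[e_n,z]\ \text{ otherwise.}
\]

\begin{lemma}\label{lemma:chain}
Suppose that $n_{j-1}\le n\le n_j$ with $j$ odd, or that $n_{j-1}<n<n_j$ with $j$ even.
Then $e_n=1+fT^j+u$, where $\deg f=n_j-n$, and $u\in T^{j+1}R$ has weight greater than $n$.
\end{lemma}

\begin{proof}
We use induction on $n$. Note that the condition on the weight of $u$ is automatic unless $n=n_j$.
If $n$ is not special, the assertion for $n+1$ follows from~\eqref{eq:comm_z},
because the image of $\partial$ contains no function of degree $q-1$.
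If $n=n_j$ with $j$ odd, then $f=1$, and the coefficient in~\eqref{eq:comm_a}
is $(\sigma^j-1)\delta$, of degree $q-2$.
If $n=n_j-1$ with $j$ even, then $f$ is the parity function up to a constant.
Hence $f(-j)-f(1)=1$, and the coefficient in~\eqref{eq:comm_a} has degree $q-1$.
\end{proof}

Thus, the only classes in the factors $U_n/U_{n+1}$ which the elements $e_n$ fail to generate
are those involving $T^j$ or $\delta T^j$ with $j$ even.
For an even $j$ not divisible by $q$, let $s$ be the largest power of $2$ dividing $j$, and set
\[
m_j=n_{j-1}-s+1.
\]
Then $m_j>n_{j-2}$. Hence an element of $U_{m_j}$ has the form
$1+fT^{j-1}+f'T^j+\cdots$, with $f=0$ or $\deg f<s$.
Let $\chi_j$ map this element to $\Sigma f'$.

\begin{lemma}\label{lemma:squares}
Let $j>0$ be even.
\begin{itemize}
\item[(a)] There is $c_j\in N\cap D_{n_j+1}(G)$ with $c_j\equiv1+T^j$ modulo $U_{n_j+1}$.
\item[(b)] If $q\nmid j$, there is $b_j\in N\cap D_{m_j+1}(G)$ with
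$b_j\equiv1+fT^j$ modulo $T^{j+1}R$ and $\Sigma f=1$.
If $q\mid j$, then $N$ has no element of this form.
\item[(c)] If $q\nmid j$, then $\chi_j$ is a homomorphism $U_{m_j}\to\F_2$
which vanishes on $\gamma_{m_j+1}(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $c_i=e_{n_i}$ for odd $i$, and define $c_{2i}=c_i^2$ recursively.
If $c_i=1+T^i+u$ lies in $D_{n_i}(G)$ and $\wt u>n_i$, then
$c_{2i}=1+T^{2i}+(T^iu-uT^i)+u^2$ lies in $D_{2n_i}(G)$.
The last two summands have weight greater than $2n_i$, and $2n_i=n_{2i}+1$.

(b) If $q\mid j$, an element of the stated form has determinant $1+t^{j/q}+\cdots$,
and so is not in $N$.
Now let $q\nmid j$, and put $i=j/2$, $h=s/2$ and $d=q/2+h-1$.
As $1\le d\le q-2$, Lemma~\ref{lemma:chain} gives
$e_{n_i-d}\equiv1+gT^i$ modulo $T^{i+1}R$, with $\deg g=d$.
Let $b_j$ be the square of this element.
Then $b_j\equiv1+g\sigma^i(g)T^j$ modulo $T^{j+1}R$,
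and $b_j\in D_{m_j+1}(G)$ because $2(n_i-d)=m_j+1$.

It remains to show that the quadratic form $E(g)=\Sigma\bigl(g\sigma^i(g)\bigr)$
equals $1$ whenever $\deg g=d$.
Its polar form is $\Sigma\bigl(g\,(\sigma^i+\sigma^{-i})g'\bigr)$.
This vanishes on functions of degree at most $d$, since $2d-s=q-2$.
On such functions $E$ is therefore additive, as well as $\sigma$-invariant,
and so it vanishes on those of degree less than $d$.
Hence it suffices to check one function of degree $d$.
The shift $\sigma^i$ has order $\ell=q/h\ge4$, and
\[
g=(\sigma^i-1)^{\ell/2-1}\delta=\sum_{r=0}^{\ell/2-1}\sigma^{ir}\delta
\]
has degree $d$ and $E(g)=\ell/2-1=1$ in $\F_2$.

(c) When two elements of $U_{m_j}$ are multiplied, their coefficients of $T^j$ are added,
except for a further term when $j=2$.
That term has degree at most $2$, and so has sum zero. Hence $\chi_j$ is a homomorphism.
It is clearly invariant under $z$.
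By~\eqref{eq:comm_a}, for $g=1+fT^{j-1}+\cdots$ in $U_{m_j}$ we have
$\chi_j([g,a])=f(1-j)-f(1)$.
This is zero because $\partial^sf=0$, and hence $\sigma^jf=f$.
Thus $\chi_j$ is $G$-invariant. As $\gamma_{m_j}(G)\le U_{m_j}$, the assertion follows.
\end{proof}

\subsection{The Lie algebra}

By Lemmas~\ref{lemma:chain} and~\ref{lemma:squares}, for $l\geq2$ the factor
$(N\cap U_l)/(N\cap U_{l+1})$ has a basis consisting of $e_l$, together with $c_j$ if $l=n_j$
for an even $j$, or with $b_j$ if $l=n_{j-1}$ for an even $j$ not divisible by $q$.
Let $n\ge2$ and $g\in\gamma_n(G)$.
Then $g$ is a convergent product, ordered by weight, of distinct elements taken from
\[
e_l\ \ (l\ge n),\qquad c_j\ \ (n_j\ge n),\qquad b_j\ \ (n_{j-1}\ge n).
\]

We claim that every factor other than $e_n$ lies in $D_{n+1}(G)$.
This is clear for $e_l$ with $l>n$, and Lemma~\ref{lemma:squares} gives it for
$c_j$, and for $b_j$ when $m_j\ge n$.
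Suppose that some $b_j$ with $m_j<n$ occurs. Then $\chi_j$ is defined on all factors.
It vanishes on $g$ and on each $e_l$, by Lemma~\ref{lemma:squares}(c).
The other factors $c_{j'}$ and $b_{j'}$ have $j'\ge j$, because $n>n_{j-2}$.
Among these $\chi_j$ is nonzero only on $b_j$, since $\chi_j(c_j)=\Sigma1=0$.
This contradiction proves the claim.

Consequently, $L(G)_n$ is spanned by the image of $e_n$,
and the image of $g$ is zero if $e_n$ does not occur in the above product.
The factor $(N\cap U_n)/(N\cap U_{2n-1})$ is elementary abelian of order at least $2^{n-1}$,
so $G$ has infinite rank.
By Lazard's theorem $L(G)$ is infinite-dimensional, and hence it is an algebra of type $1$.

We can now read off the two-step centralizers. Let $n\ge2$, with $j$ as in Lemma~\ref{lemma:chain}.
If $n$ is not special, then $e_{n+1}$ has a nonzero coefficient of $T^j$,
while $[e_n,a]\in1+T^{j+1}R$.
Hence $e_{n+1}$ does not occur in $[e_n,a]$, and $C_n$ is spanned by $a$.
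If $n$ is special, then~\eqref{eq:comm_z} shows that $[e_n,z]$ is congruent modulo $U_{n+2}$
to $1$ when $j$ is odd, and to $c_j$ when $j$ is even.
Hence $C_n$ is spanned by $z$.

The special integers are $q,\ 2q-2,\ 3q-2,\ 4q-4,\ldots$\,,
so the constituent lengths are $q,\,q-2,\,q,\,q-2,\ldots$\,.
They are twice those in~\eqref{eq:AFS}, and Theorem~\ref{thm:linear} follows.

\section{Proof of Theorem~\ref{thm:width}}\label{sec:width}

The groups $G(\W)$ have large abelian quotients,
which arise from the procyclic group $\langle X\rangle$ at each step.
Here we replace that group with a finite dihedral group.
This keeps all lower central factors small,
while a long uniserial module at each step brings the average width close to one.

\subsection{A construction}

Let $Q_1,Q_2,\ldots$ be powers of $2$, each at least $2^{10}$.
For $j\ge1$ consider the rooted tree whose successive alphabets are
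$\Z/Q_j\Z,\ \Z/Q_{j+1}\Z,\ldots$\,.
We define automorphisms $r_j,s_j,a_j$ of this tree recursively,
and let $H_j$ be the closed subgroup which they generate.
We drop the index $j$ and indicate the index $j+1$ by a superscript $+$,
so that $H\le H^+\wr\Sym(\Z/Q\Z)$.
All sections which are not listed are trivial.
\begin{itemize}
\item $s$ acts on $\Z/Q\Z$ as $i\mapsto1-i$.
\item $r$ acts on $\Z/Q\Z$ as $i\mapsto-i$, with section $r^+$ at $0$.
\item $a$ acts trivially on $\Z/Q\Z$, with sections $r^+$ at $\pm10$,
$s^+$ at $Q/2$ and $\pm11$, and $a^+$ at $0$ and $\pm13$.
\end{itemize}
Each $H_j$ is a pro-$2$ group.
Induction on the levels of the tree shows that $r^2=s^2=a^2=[r,a]=1$.
In particular, $|H:\gamma_3(H)|\le2^6$.
Moreover, in $(H^+)^{\ab}$ we have
\begin{equation}\label{eq:transfer}
\tau(r)=r^+,\qquad\tau(rsa)=r^+s^+a^+.
\end{equation}
An element $g\equiv rsa$ modulo $H'$ acts on $\Z/Q\Z$ as an odd translation, hence as a $Q$-cycle,
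and the sections of $g^Q$ are congruent to $\tau(g)$.
By~\eqref{eq:transfer} and induction, $rsa$ acts as a cycle on every level.

Let $t=rs$, which satisfies $t^{2Q}=1$, and let $B$ be the normal closure of $a$ in $H$.
Then $|H:B|\le4Q$. Since $r$ centralizes $a$, the group $B$ is generated by the involutions
$a^{(i)}=a^{t^i}$.
Hence $B/B'$ is a cyclic module over $\F_2[t]$, on which $t-1$ is nilpotent.
It is therefore uniserial for $H$, and we write $B_i/B'=(B/B')(t-1)^i$.

\begin{lemma}\label{lemma:branch}
Let $k=Q/2^8$. Then
\[
\gamma_3(H^+)^{\times Q}\le B'=[B_k,B_k]
\qquad\text{and}\qquad B'\le\gamma_3(H)'.
\]
\end{lemma}

\begin{proof}
The element $a$ has support $S=\{0,Q/2,\pm10,\pm11,\pm13\}$ in $\Z/Q\Z$.
The supports of the $a^{(i)}$ are the translates of $S$,
and their sections are conjugates of those of $a$.
Hence $B$ projects onto $H^+$ in every coordinate.

Let $c_1,c_2,c_3\in\{10,11,13\}$ with $c_1\ne c_2$.
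The sets $S-c_1$ and $S-c_2$ meet in $\{0,-c_1-c_2\}$,
and $S+c_3$ contains the first of these points but not the second.
The commutator of three elements $a^{(i)}$ with these supports is thus supported at $0$.
Its section there is $[g_1,g_2,g_3]$,
where $g_l$ is conjugate to the section of $a$ at $c_l$.
As the $c_l$ vary, these commutators generate $\gamma_3(H^+)$ modulo $\gamma_4(H^+)$,
and hence as a normal subgroup. This proves the first inclusion.

A translate of $S$ meets at most $64$ translates of $S$,
and each residue class modulo $k$ contains $256$ classes modulo $Q$.
Given $i$ and $l$, we can therefore choose $l'\equiv l$ and then $i'\equiv i$ modulo $k$
so that $a^{(l')}$ commutes with $a^{(i)}$,
and $a^{(i')}$ commutes with both $a^{(l)}$ and $a^{(l')}$.
Then $[a^{(i)}a^{(i')},a^{(l)}a^{(l')}]$ is conjugate to $[a^{(i)},a^{(l)}]$.
The element $a^{(i)}a^{(i')}=[a^{(i)},t^{i'-i}]$ lies in $B_k$, because $t^k-1=(t-1)^k$ over $\F_2$.
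It also lies in $\gamma_3(H)$, because $t^2=[r,s]$.
The same holds for $a^{(l)}a^{(l')}$, and the remaining assertions follow.
\end{proof}

Let $G=H_1$. For $j\ge0$ let $\Omega_j$ be the $j$th level of its tree,
of size $m_j=Q_1\cdots Q_j$.
By Lemma~\ref{lemma:branch}, the groups
\[
K_j=\gamma_3(H_{j+1})^{\Omega_j}
\]
form a descending chain of normal subgroups of $G$, with trivial intersection,
and $K_{j+1}\le K_j'$.
The quotient of $K_j$ acting on $\Omega_{j+1}$ embeds in $(\Z/Q_{j+1}\Z)^{\Omega_j}$,
and the kernel of that action, modulo $K_{j+1}$, embeds in
$\bigl(H_{j+2}/\gamma_3(H_{j+2})\bigr)^{\Omega_{j+1}}$.
Hence $\log_2|K_j:K_{j+1}|\le7m_{j+1}$, and so
\begin{equation}\label{eq:index}
\log_2|G:K_j|\le8m_j.
\end{equation}
The group $G$ is infinite, so each $K_j$ is nontrivial, and $G$ is insoluble.

Suppose that a normal subgroup of $G$ contains an element $g$ which moves $\alpha\in\Omega_j$.
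If $u,v$ belong to the direct factor of $K_j$ at $\alpha$, then $[u,g,v]=[u^{-1},v]$.
Hence the normal subgroup contains $K_j'$, which is open. Thus $G$ is just infinite.

\subsection{The lower central series}

Fix $j\ge0$. Let $H=H_{j+1}$, with $Q$, $k$ and $B$ as above,
and write $\Omega=\Omega_j$ and $m=m_j$.
Because $B_2\le\gamma_3(H)$, the group $B_2^\Omega$ is a normal subgroup of $G$.
By~\eqref{eq:transfer}, the group $\tau(G)\le H^{\ab}$ contains $rsa$,
which acts on each $B_i/B_{i+2}$ as $t$ does.
Lemma~\ref{lemma:uniserial} then shows that $(B_2/B')^\Omega$ is uniserial, and that
\[
B_k^\Omega\le\gamma_n(G)\,(B')^\Omega,\qquad\text{where }n=(k-2)m+1.
\]
Lemma~\ref{lemma:branch} now gives
\[
(B')^\Omega=[B_k^\Omega,B_k^\Omega]\le\gamma_n(G)\,[(B')^\Omega,G].
\]
As $G$ is a pro-$2$ group, this implies $(B')^\Omega\le\gamma_n(G)$. Therefore
\begin{equation}\label{eq:depth}
K_{j+1}\le B_k^\Omega\le\gamma_n(G).
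\end{equation}
Using~\eqref{eq:index} and $|H:B_2|\le16Q$ we find
\[
\log_2|G:\gamma_n(G)|\le8m+m(4+\log_2Q)+(k-2)m.
\]
For $j\ge1$ we have $n\ge Q\ge2^{10}$, and so the right-hand side is at most $n+3m\log_2n$.
Now $m$ depends only on $Q_1,\ldots,Q_j$, whereas $n$ tends to infinity with $Q=Q_{j+1}$.
We can thus choose the $Q_j$ recursively so that $\varphi(n)\ge3m$ for every $j\ge1$.
This proves the inequality of Theorem~\ref{thm:width}.

It remains to show that $G$ has finite width.
We first observe that $K_j/K_{j+1}$ has a $G$-invariant series with at most seven factors,
each of which embeds in a uniserial module.
The top factor embeds in $(\Z/Q\Z)^\Omega$, where $H$ acts on the group $\Z/Q\Z$
of translations by conjugation.
The element $r\in\tau(G)$ acts by inversion, so this module is uniserial
by Lemma~\ref{lemma:uniserial}.
The other factors come from a chief series of $H^+/\gamma_3(H^+)$,
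and embed in the uniserial permutation module $\F_2^{\Omega_{j+1}}$.

Now let $n\ge3$ be arbitrary, so that $\gamma_n(G)\le K_0$.
The index $|\gamma_n(G):\gamma_{n+1}(G)|$ is the product of the orders of the sections
which $\gamma_n(G)/\gamma_{n+1}(G)$ cuts out in all of these factors.
As $G$ acts trivially on those sections, each $K_j/K_{j+1}$ contributes at most $2^7$.
It contributes nothing if $K_j\le\gamma_{n+1}(G)$,
which by~\eqref{eq:depth} holds when $m_j\ge2^9n$.
Nor does it contribute if $\gamma_n(G)\le K_{j+1}$,
which by~\eqref{eq:index} holds when $8m_{j+1}<n$.
Because $m_{j+1}\ge2^{10}m_j$, at most three values of $j$ remain.
Hence $|\gamma_n(G):\gamma_{n+1}(G)|\le2^{21}$,
and the proof of Theorem~\ref{thm:width} is complete.

\end{document}
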